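\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{them}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{numex}[prop]{Example}

\newcommand{\toto}{\rightrightarrows}
\newcommand{\gm}{\Gamma}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\Gg}{{\mathfrak g}}
\newcommand{\Hh}{{\mathfrak h}}
\newcommand{\Ss}{{\mathfrak s}}
\newcommand{\Ll}{{\mathfrak l}}
\newcommand{\Pp}{{\mathfrak p}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tG}{\widetilde G}
\newcommand{\tP}{\widetilde P}

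\title{Universal relations among secondary classes\\ of connections over groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal bundle with a connection over an \'etale groupoid has secondary
characteristic classes, indexed by the cohomology of a truncated Weil algebra.
We show that these classes satisfy universal relations which the Weil algebra
does not see. For real vector bundles of rank at least $3q/4$ over groupoids of
even dimension $q$, we determine all the linear relations among the generalized
Godbillon-Vey classes. They are given by the symmetric polynomials which vanish
on multiple diagonals, and the classes that survive vary independently.

It follows that, as $q\to\infty$, almost all of the cohomology of the truncated
Weil algebra vanishes on every bundle with connection. We also obtain vanishing
theorems for normal bundles, for Lorentzian foliations, and for the primary
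classes of non-compact simple groups.
\end{abstract}

{\small \tableofcontents}

\section{Introduction}

When Chern-Weil forms vanish for a geometric reason, their transgressions become
closed and define secondary characteristic classes. For foliations and foliated
bundles this theory is due to Bott-Haefliger \cite{BH} and Kamber-Tondeur
\cite{KT1,KT2}, among others. It produces a homomorphism defined on the
cohomology of a truncated Weil algebra. The basic problem of the subject is to
find the universal kernel of this homomorphism, {\it i.e.} to decide which of
the classes it offers are non-zero on some example. Large families of classes
are known to be linearly independent, and for foliations it has long been
conjectured that all of them are; see
\cite{Heitsch,Hurder1,Hurder2,Hurder3}.

The natural setting for this problem is that of principal bundles over Lie
groupoids, whose Chern-Weil theory was developed by Laurent-Gengoux, Tu and Xu
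\cite{LTX}, and for leaf spaces by Crainic and Moerdijk \cite{CM}. Such a bundle
always has pseudo-connections, but it need not have a connection, {\it i.e.} a
pseudo-connection which is invariant under the groupoid. In this paper, we study
the problem for bundles which do have one. In the language of foliations, these
are the foliated bundles with a basic, or projectable, connection
\cite{KT2,Molino}. We find that the homomorphism is then very far from being
injective, and we compute the bulk of its kernel.

Let $\gm\toto\gm_0$ be an \'etale groupoid of dimension $q=2k>0$. A connection
$\theta$ on a principal $GL_m(\rr)$-bundle over $\gm$ defines a homomorphism
\[
 \chi_\theta: H^*(WO_{m,k})\to H^*(B\gm;\rr),\qquad
 WO_{m,k}=\wedge(h_1,h_3,\dots)\otimes\rr[c_1,\dots,c_m]/(\text{weight}>k).
\]
Here $c_i$ has weight $i$ and degree $2i$, there is one generator $h_i$ for each
odd $i\le m$, and $dh_i=c_i$. By $\RR\subset H^*(WO_{m,k})$ we denote the space
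of \emph{universal relations}, the intersection of the kernels of all the
$\chi_\theta$.

Let $A_k$ be the space of polynomials in the $c_i$ of weight $k$. We regard its
elements as symmetric polynomials of degree $k$ in $m$ variables. The
\emph{generalized Godbillon-Vey classes} are the elements of
\[
 \VV=\bigoplus_I\, h_1h_I\,A_k\ \subset\ H^*(WO_{m,k}),
\]
where $I$ runs over the sets of odd integers in $[3,m]$ and
$h_I=\prod_{i\in I}h_i$. We set $\max\emptyset=1$. For $1\le a\le m$, let
$D_a\subset A_k$ consist of the polynomials which vanish whenever $a$ of the
variables coincide; in particular $D_1=0$. We prove

\vskip.15in
\noindent{\bf Theorem A.} {\it Assume that $q=2k>0$ and $m\ge 3q/4$.
\begin{enumerate}
\item The universal relations among the generalized Godbillon-Vey classes are
\[ \RR\cap\VV=\bigoplus_I\, h_1h_I\,D_{\max I}. \]
The classes $h_If$ with $f\in D_{\max I}$ belong to $\RR$ as well.
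\item Every linear form on $\VV/(\RR\cap\VV)$ is of the form
$\langle\chi_\theta(\cdot),z\rangle$ for some bundle with connection and some
$z\in H_*(B\gm;\zz)$.
\end{enumerate}}
\vskip.15in

For instance, let $q=4$ and let $m\ge3$ be odd. Then the product of the class
$h_m$ with the first Pontryagin class vanishes for every bundle with connection,
although it is non-zero in $H^*(WO_{m,2})$ (Example \ref{ex:four}). The
dimension of $D_a$ was computed by Feigin and Stoyanovsky \cite{FS} in terms of
partitions (Proposition \ref{prop:FS}), so Theorem A is completely explicit. In
high dimension it accounts for nearly the whole cohomology, and we obtain

\vskip.15in
\noindent{\bf Theorem B.} {\it As $q=2k\to\infty$, uniformly in $m\ge3q/4$,
\[ \frac{\dim\RR}{\dim H^*(WO_{m,k})}\longrightarrow 1 . \]}
\vskip.15in

The relations come from a criterion which holds for any reductive structure
group $G$. Let $X=G/K$ be its symmetric space. If $y_1,\dots,y_N$ are invariant
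$r$-forms on $X$, $r\geq1$, and $f_1,\dots,f_N\in S^k(\Gg^*)^G$, then
$\kappa=\sum y_j\otimes f_j$ is a cocycle of the truncated Weil algebra. The
curvature at a point, written in a frame, is an element
$w\in\wedge^2(\rr^q)^*\otimes\Gg$, and $f_j(w)\in\wedge^q(\rr^q)^*=\rr$. Thus
$\kappa(w)=\sum f_j(w)y_j$ is an invariant form on $X$. Let $H_w$ be the image
in $G$ of the stabilizer of $w$ in $G\times GL_q(\rr)$.

\vskip.15in
\noindent{\bf Theorem C.} {\it If, for every value $w$ of the curvature of
$\theta$, the form $\kappa(w)$ vanishes on the symmetric subspaces of the Levi
subgroups of $H_w$, then $\chi_\theta(\kappa)=0$.}
\vskip.15in

No compactness or regularity is assumed: the type of $H_w$ may jump along an
arbitrarily complicated set. Besides Theorem A, the criterion has the following
consequences.

\vskip.15in
\noindent{\bf Theorem D.} {\it Let $q=2k>0$.
\begin{enumerate}
\item For any connection on the frame bundle of $\gm$, all the generalized
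Godbillon-Vey classes vanish. If $q\ge6$, so do the classes $h_If$ with
$f\in A_k$ and $\max I>k$.
\item Let $G$ be connected, simple and non-compact, and assume that $\Gg$ has no
non-trivial real representation of dimension at most $q$. Then $\chi_\theta$
vanishes in degree $q+\dim X$ for every $G$-bundle with connection, whereas its
source in this degree is isomorphic to $S^k(\Gg^*)^G$.
\item Assume that $4$ divides $q$ and that $\gm$ preserves an oriented and
time-oriented Lorentzian metric, with Levi-Civita connection $\theta$. Then
$\chi_\theta(v\otimes f)=0$ for every Pontryagin polynomial $f$ of degree $q$,
where $v$ is the volume form of the hyperbolic $(q-1)$-space.
\end{enumerate}}
\vskip.15in

For $G=SU(2,1)$ and $q=4$, the second statement implies that every real
characteristic class of degree $8$ of the underlying topological bundle is zero.
This does not follow from the classical vanishing of the Chern-Weil forms above
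degree $q$ \cite{Molino}.

The proof of Theorem C rests on two known ideas. The first is that a secondary
class of top weight depends only on the measurable cohomology class of the
holonomy cocycle. This is the theory of Weil measures, which grew out of the
work of Duminy and is due to Heitsch-Hurder \cite{HH} and Hurder-Katok
\cite{HK}. Stuck \cite{Stuck} used it to prove vanishing theorems for actions of
higher rank lattices. Section \ref{sec:measured} is a self-contained version of
that theory for groupoids. The second idea, standard in Zimmer's work
\cite{Zimmer}, is that an invariant tensor reduces a cocycle to the stabilizer
of its value. The vanishing theorems of \cite{HK,Stuck} need a hypothesis on the
dynamics or on the acting group. The point of the present paper is that for a
connection no such hypothesis is needed, because the curvature is itself an
invariant tensor, and that for vector bundles the resulting relations can be
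computed and shown to be the only ones among the generalized Godbillon-Vey
classes.

Let us also say what we do not prove. We do not settle the conjecture for
arbitrary foliations, where there is no invariant curvature tensor and our
method gives nothing. For connections, we treat only even $q$ and classes of top
weight, and we do not determine $\RR$ completely outside $\VV$.

Section \ref{sec:secondary} recalls the secondary classes and gives a formula
for those of top weight. Sections \ref{sec:measured} and \ref{sec:criterion}
prove Theorem C. Theorems A and B are proved in Section \ref{sec:vector}, and
Theorem D in Section \ref{sec:other}.

We close with our conventions. Groupoids are \'etale and second countable, of
dimension $q=2k>0$; only the unit space is required to be Hausdorff. We write
$\alpha$ for the target and $\beta$ for the source. An \emph{algebraic group} is
an open subgroup of the group of real points of a linear algebraic group over
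$\rr$. The group $G$ is always an open subgroup of the group of real points of a
connected reductive one, $K$ is a maximal compact subgroup, and $X=G/K$ carries
an invariant metric of non-positive curvature.

\section{Secondary classes of connections}\label{sec:secondary}

\subsection{The characteristic homomorphism}

Let $P\to\gm_0$ be a principal $G$-bundle over $\gm\toto\gm_0$, {\it i.e.} a
principal bundle on which $\gm$ acts by bundle maps. Since $\gm$ is \'etale, a
\emph{connection} in the sense of \cite{LTX} is simply a $\gm$-invariant
connection form $\theta\in\Omega^1(P)\otimes\Gg$. We denote its curvature by
$\Omega$.

The Weil homomorphism $W(\Gg)=\wedge\Gg^*\otimes S(\Gg^*)\to\Omega(P)$ of
$\theta$ takes its values in the $\gm$-invariant forms. It kills $S^j(\Gg^*)$
for $j>k$, because there is no horizontal form of degree greater than $q$. Let
$W(\Gg,K)_k$ be the algebra of $K$-basic elements of
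$\wedge\Gg^*\otimes S(\Gg^*)/S^{>k}(\Gg^*)$. We obtain a homomorphism of
differential algebras
\[ c_\theta: W(\Gg,K)_k\to\Omega(P/K)^\gm . \]
A closed invariant form on $P/K$ defines a real cohomology class of the
classifying space of the transformation groupoid $\gm\ltimes P/K$. This space
fibers over $B\gm$ with contractible fiber $X$. Hence $c_\theta$ induces the
\emph{characteristic homomorphism}
\[ \chi_\theta: H^*\big(W(\Gg,K)_k\big)\to H^*(B\gm;\rr). \]
If $\gm$ is the monodromy groupoid of a foliated manifold, restricted to a
complete transversal, then $\chi_\theta$ pulls back to the homomorphism of
Kamber and Tondeur for a basic connection \cite{KT2}.

\subsection{Classes of top weight}

We now write $\chi_\theta$ in the simplicial model, following Dupont
\cite{Dupont}. Given $p_0,\dots,p_n\in X$, let
$[p_0,\dots,p_n]:\Delta^n\to X$ send $(t_0,\dots,t_n)$ to the point at which
$\sum t_jd(\cdot,p_j)^2$ is minimal. This function has a positive definite
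Hessian, so the simplex is smooth and depends smoothly on its vertices. The
construction is $G$-equivariant and compatible with faces, and the simplex lies
in every closed convex set containing its vertices. For an invariant $r$-form
$y$ on $X$, put
\[ \bar y(p_0,\dots,p_r)=\int_{[p_0,\dots,p_r]}y . \]
Since invariant forms on $X$ are closed, $\bar y$ is a smooth $G$-invariant
cocycle. It is bounded on any set of tuples of bounded diameter.

Let $\gm_n$ be the manifold of composable $n$-tuples, with face maps
$\epsilon_j:\gm_n\to\gm_{n-1}$. It has dimension $q$. Choose a smooth section
$s$ of $P/K\to\gm_0$. To $\gamma=(\gamma_1,\dots,\gamma_n)$ we associate the
points
\begin{equation}\label{eq:sj}
 s_0(\gamma)=s(\alpha(\gamma_1)),\qquad
 s_j(\gamma)=\gamma_1\cdots\gamma_j\cdot s(\beta(\gamma_j)),\quad 1\le j\le n,
\end{equation}
of the fiber of $P/K$ over $\alpha(\gamma_1)$. For $f\in S^k(\Gg^*)^G$, the
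invariant $q$-form $f(\Omega)$ on $\gm_0$ has the same pull-back to $\gm_n$
under all the vertex maps. We denote this pull-back by $f(\Omega)$ too.

\begin{lem}\label{lem:formula}
Let $y$ be an invariant $r$-form on $X$ and $f\in S^k(\Gg^*)^G$. Then
$y\otimes f$ is a cocycle of $W(\Gg,K)_k$. Up to a sign depending only on $r$
and $q$, its image under $\chi_\theta$ is represented in the de Rham double
complex of $\gm_\bullet$ by
\[ \bar y(s_0,\dots,s_r)\,f(\Omega)\in\Omega^q(\gm_r). \]
\end{lem}

\begin{proof}
As $y$ is closed on $X$, its Weil differential lies in
$\wedge\Gg^*\otimes S^1(\Gg^*)$. So $y\otimes f$ is a cocycle after truncation.
The maps $\sigma_n:\Delta^n\times\gm_n\to P/K$ given by the simplices
$[s_0,\dots,s_n]$ form a section of $B(\gm\ltimes P/K)\to B\gm$. Therefore
$\chi_\theta(y\otimes f)$ is represented by the forms
$\pm\int_{\Delta^n}\sigma_n^*\big(y(\theta)\wedge f(\Omega)\big)$. Since
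$f(\Omega)$ has top degree on $\gm_n$, only the component of
$\sigma_n^*y(\theta)$ along $\Delta^n$ contributes. Its integral is zero unless
$n=r$, and is then $\bar y(s_0,\dots,s_r)$.
\end{proof}

\subsection{The general linear group}\label{subsec:gl}

Let $G=GL_m(\rr)$ and $K=O(m)$. Denote by $\tau_i\in\wedge^{2i-1}\gl_m^*$ the
invariant form $\tr(\xi^{2i-1})$, where $\xi$ is the tautological matrix-valued
$1$-form. For odd $i$, the restriction of $\tau_i$ to symmetric matrices defines
an invariant form $v_i$ on $X$. We write $v_I=\prod_{i\in I}v_i$. We will use
the following classical facts \cite{GHV,KT2}.

\begin{itemize}
\item[(a)] There is a quasi-isomorphism of differential algebras
$WO_{m,k}\to W(\gl_m,O(m))_k$. It is the identity on the $c_i$, and sends $h_i$
to an element whose component in $\wedge\gl_m^*$ is a non-zero multiple of
$v_i$. Thus, for $f\in A_k$, it sends $h_If$ and $h_1h_If$ to
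$v_I\otimes f$ and $v_1v_I\otimes f$, up to non-zero factors depending only on
$I$.
\item[(b)] On $SL_a(\rr)/SO(a)$, the forms $v_I$ with $\max I\le a$ are linearly
independent, and the other $v_I$ vanish.
\item[(c)] For a representation $\rho$ of a complex reductive Lie algebra,
$\rho^*\tau_i$ is a non-zero multiple of the image of the invariant polynomial
$\tr\rho(Y)^i$ under the Cartan map. The Cartan map vanishes on products of two
invariants of positive degree.
\end{itemize}

Note that $\VV$ does embed in $H^*(WO_{m,k})$. Indeed, suppose that
$\sum h_1h_If_I=du$ in $WO_{m,k}$, and lift this relation to the untruncated
algebra, where it holds modulo terms of weight $>k$ in the $c_i$. Applying $d$
and taking the part of weight $k+1$, we get $c_1\sum h_If_I=0$. Hence all the
$f_I$ vanish.

\section{Measured cycles}\label{sec:measured}

The purpose of this section is to show that the smooth section in Lemma
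\ref{lem:formula} may be replaced by a measurable one which is adapted to a
reduction of the structure group. Compare \cite{HK,Stuck}.

\subsection{Tempered sections}

\begin{defn}
Let $r\ge1$. A \emph{measured $r$-cycle} is a finite signed Borel measure $\nu$
on $\gm_r$ such that $\partial_*\nu:=\sum_j(-1)^j(\epsilon_j)_*\nu=0$.
\end{defn}

Throughout this section we fix an invariant Borel set $B\subset\gm_0$, a
measured $r$-cycle $\nu$ concentrated on the tuples with vertices in $B$, and an
invariant $r$-form $y$ on $X$. Let $c:\gm|_B\to G$ be a Borel homomorphism and
$s:B\to X$ a Borel map. We define $s_j(\gamma)\in X$ by Eq.~(\ref{eq:sj}), where
$\gm$ now acts through $c$. We say that $s$ is \emph{tempered} for $c$ if the
diameter of $\{s_0,\dots,s_r\}$ is essentially bounded with respect to $|\nu|$.
In this case we set
\[ J(c,s)=\int_{\gm_r}\bar y(s_0,\dots,s_r)\,d\nu . \]

\begin{lem}\label{lem:tempered}
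If $s$ and $s'$ are tempered for $c$, then $J(c,s)=J(c,s')$.
\end{lem}

\begin{proof}
Assume first that $d(s,s')$ is bounded on $B$. Consider the Borel function
\[ b=\sum_{j=0}^{r-1}(-1)^j\,\bar y(s_0,\dots,s_j,s'_j,\dots,s'_{r-1}) \]
of a composable $(r-1)$-tuple. Since $\bar y$ is an invariant cocycle,
\[ \bar y(s'_0,\dots,s'_r)-\bar y(s_0,\dots,s_r)=\sum_j(-1)^j\,b\circ\epsilon_j . \]
Each $b\circ\epsilon_j$ is essentially bounded, so the integral of the right
hand side is $\int b\,d(\partial_*\nu)=0$.

In general, for $R>0$ and $p,p'\in X$, let $\rho_R(p,p')$ be the projection of
$p'$ onto the closed ball of radius $R$ about $p$. The map $\rho_R$ is
$G$-equivariant and $1$-Lipschitz in $p'$. It is also $3$-Lipschitz in $p$. To
see this, take $p_1,p_2$ and let $d_j=d(p_j,p')$. Then $\rho_R(p_j,p')$ is the
point of the segment $[p',p_j]$ at distance $(d_j-R)_+$ from $p'$. Choose
$t\in[0,1]$ with $td_1=(d_1-R)_+$, and consider the point of $[p',p_2]$ at
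distance $td_2$ from $p'$. By convexity of the metric, it lies within
$d(p_1,p_2)$ of $\rho_R(p_1,p')$. It also lies within
$|td_2-(d_2-R)_+|\le2|d_1-d_2|$ of $\rho_R(p_2,p')$. This gives the bound.

It follows that $s^R=\rho_R(s,s')$ is tempered, with a bound independent of $R$.
As $d(s,s^R)\le R$, the first case gives $J(c,s^R)=J(c,s)$. Finally $s^R\to s'$
pointwise as $R\to\infty$, and we conclude by dominated convergence.
\end{proof}

\subsection{Reduction to a Levi subgroup}

An algebraic subgroup $H\subset G$ is a semi-direct product $L\ltimes U$, where
$U$ is its unipotent radical and $L$ is a reductive subgroup, called a Levi
subgroup. By a theorem of Mostow \cite{Mostow1}, there is a point $o\in X$ whose
Cartan involution preserves $L$. Denote by $\Pp$ the $(-1)$-eigenspace of this
involution. Then $L\cdot o=\exp(\Ll\cap\Pp)\cdot o$ is a closed totally geodesic
submanifold of $X$.

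\begin{defn}\label{def:vanish}
An invariant form on $X$ \emph{vanishes on $H$} if its restriction to every such
submanifold $L\cdot o$ is zero.
\end{defn}

\begin{prop}\label{prop:levi}
Assume that $c$ takes its values in an algebraic subgroup $H$ on which $y$
vanishes. Then $J(c,s)=0$ for every tempered $s$.
\end{prop}

\begin{proof}
Write $H=L\ltimes U$. By the Borel-Tits theorem \cite{BT}, there is a parabolic
subgroup $Q\subset G$ which contains the normalizer of $U$, and whose unipotent
radical $N$ contains $U$. The reductive group $L$ lies in a Levi subgroup $M$ of
$Q$ \cite{Mostow2}. Choose $o\in X$ whose Cartan involution preserves both $L$
and $M$ \cite{Mostow1}. There is a one-parameter subgroup $a_t=\exp(tZ)$,
$Z\in\Pp$, which commutes with $M$ and satisfies $a_{-t}na_t\to1$ as
$t\to+\infty$ for all $n\in N$. (If $U$ is trivial, take $Q=M=G$ and $Z=0$.)

Every point of $X$ is uniquely of the form $np$ with $n\in N$ and
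$p\in M\cdot o$. Define
\[ \phi_t(np)=na_tp,\qquad \phi(np)=p . \]
Then $\phi_t$ is $Q$-equivariant, $\phi$ is equivariant for the projection
$Q\to M$, and $a_{-t}\phi_t\to\phi$ pointwise. For $x,x'\in X$, the function
$t\mapsto d(\phi_tx,\phi_tx')$ is the distance between two geodesics, so it is
convex. It has the finite limit $d(\phi x,\phi x')$ at $+\infty$, so it is
non-increasing. Hence $\phi$ and the $\phi_t$, $t\ge0$, are $1$-Lipschitz.

Let $c':\gm|_B\to L$ be the composition of $c$ with the projection $H\to L$. The
maps $\phi_t\circ s$ are tempered for $c$, uniformly in $t\ge0$, and
$\phi\circ s$ is tempered for $c'$. By Lemma \ref{lem:tempered}, the invariance
of $\bar y$ under $a_{-t}$, and dominated convergence,
\[ J(c,s)=\lim_{t\to\infty}J(c,\phi_t\circ s)=J(c',\phi\circ s). \]
The nearest point projection $\psi:X\to L\cdot o$ is $L$-equivariant and
$1$-Lipschitz. Using Lemma \ref{lem:tempered} once more, we get
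$J(c',\phi\circ s)=J(c',\psi\circ\phi\circ s)$. All the simplices occurring in
this last integral lie in $L\cdot o$, where $y$ is zero.
\end{proof}

\section{The vanishing criterion}\label{sec:criterion}

\subsection{Main theorem}

Since $\gm$ is \'etale, the frame bundle $F$ of $\gm_0$ is a principal
$GL_q(\rr)$-bundle over $\gm$. We set
\[ \tP=P\times_{\gm_0}F,\qquad \tG=G\times GL_q(\rr). \]
If $G\subset GL_q(\rr)$ and $P\subset F$ is a $\gm$-invariant $G$-structure, we
may take instead $\tP=P$ and $\tG=G$, embedded diagonally. Everything below
applies to either choice.

The curvature is a $\gm$-invariant and $\tG$-equivariant map
\[ \tP\to\CC:=\wedge^2(\rr^q)^*\otimes\Gg . \]
For $w\in\CC$, let $H_w\subset G$ be the image of the stabilizer of $w$ in
$\tG$. It is an algebraic subgroup. Each $f\in S^k(\Gg^*)^G$ defines a
polynomial $w\mapsto f(w)\in\wedge^q(\rr^q)^*=\rr$, and all these polynomials
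transform under $\tG$ by the same character. The following is the precise form
of Theorem C.

\begin{them}\label{th:criterion}
Let $\kappa=\sum_{j=1}^Ny_j\otimes f_j$, where the $y_j$ are invariant $r$-forms
on $X$, $r\ge1$, and $f_j\in S^k(\Gg^*)^G$. Assume that, for every $w$ in the
image of $\tP\to\CC$, the form $\kappa(w)=\sum f_j(w)y_j$ vanishes on $H_w$.
Then $\chi_\theta(\kappa)=0$.
\end{them}

We need a lemma first. Recall that $H_*(B\gm;\rr)$ is the homology of the total
complex of smooth singular chains of $\gm_\bullet$. Let $z=(z_n)$ be a cycle of
total degree $r+q$, so that $z_n$ is a finite chain of dimension $r+q-n$ in
$\gm_n$. For an invariant $q$-form $\omega$ on $\gm_0$, define a finite signed
measure $\nu_\omega$ on $\gm_r$ by
\[ \int\varphi\,d\nu_\omega=\int_{z_r}\varphi\,\omega \]
for bounded Borel functions $\varphi$.

\begin{lem}\label{lem:cycle}
The measure $\nu_\omega$ is a measured $r$-cycle. Every continuous function on
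$\gm_r$ is essentially bounded with respect to $|\nu_\omega|$.
\end{lem}

\begin{proof}
Since $\omega$ is invariant, $\partial_*\nu_\omega$ is the measure defined in
the same way by the chain $\sum(-1)^j(\epsilon_j)_*z_r$. Up to sign, this chain
is the boundary of the $(q+1)$-chain $z_{r-1}$. Subdivision does not change the
measure, so it suffices to consider the boundary of a $(q+1)$-simplex $\sigma$
contained in a chart of $\gm_{r-1}$. For any smooth $\varphi$ on the chart, the
form $\varphi\omega$ has top degree, so $\int_{\partial\sigma}\varphi\omega=0$
by Stokes' theorem. Hence the measure defined by $\partial\sigma$ is zero. The
second assertion holds because $\nu_\omega$ is concentrated on the images of
finitely many simplices.
\end{proof}

Now we can prove Theorem \ref{th:criterion}.

\begin{proof}
It suffices to show that $\chi_\theta(\kappa)$ is zero on every cycle $z$ as
above. Write $\nu_j=\nu_{f_j(\Omega)}$. By Lemma \ref{lem:formula},
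\begin{equation}\label{eq:pairing}
 \pm\langle\chi_\theta(\kappa),z\rangle
 =\sum_j\int\bar y_j(s_0,\dots,s_r)\,d\nu_j .
\end{equation}

The orbits of $\tG$ in $\CC$ are locally closed. Therefore $\OO=\CC/\tG$ is a
standard Borel space, and each orbit map $\tG\to\tG\cdot w$ has a Borel section
\cite{Zimmer}. The curvature defines a $\gm$-invariant Borel map
$\gm_0\to\OO$, and hence Borel maps $\pi:\gm_n\to\OO$ which commute with the
face maps.

Let $\OO_l$ be the set of orbits $O=\tG\cdot w$ such that $l$ is the smallest
index with $f_l(w)\neq0$. For such an orbit, the numbers $f_j(w)/f_l(w)$ and the
form $y_O=\kappa(w)/f_l(w)$ do not depend on $w\in O$. On $\pi^{-1}(\OO_l)$, the
measure $\nu_j$ is the product of $\nu_l$ with the function
$(f_j/f_l)\circ\pi$. Outside the union of these sets all the $\nu_j$ vanish.
Thus the right hand side of Eq.~(\ref{eq:pairing}) is the sum over $l$ of the
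absolutely convergent integrals
\begin{equation}\label{eq:piece}
 \int_{\pi^{-1}(\OO_l)}\bar y_{\pi(\gamma)}
 \big(s_0(\gamma),\dots,s_r(\gamma)\big)\,d\nu_l(\gamma).
\end{equation}

Fix $l$, and let $\mu=\pi_*|\nu_l|$. Disintegrate
$\nu_l=\int\nu_O\,d\mu(O)$, where $\nu_O$ is a signed measure of total variation
$1$ concentrated on $\pi^{-1}(O)$ and $|\nu_l|=\int|\nu_O|\,d\mu(O)$. For Borel
sets $S\subset\gm_{r-1}$ and $T\subset\OO$, Lemma \ref{lem:cycle} gives
\[
 \int_T(\partial_*\nu_O)(S)\,d\mu(O)
 =(\partial_*\nu_l)\big(S\cap\pi^{-1}(T)\big)=0 .
\]
Letting $S$ run over a countable algebra which generates the Borel sets, we see
that $\nu_O$ is a measured cycle for almost every $O$. By the same lemma, the
diameter of $\{s_0,\dots,s_r\}$ is essentially bounded with respect to $|\nu_O|$
for almost every $O$.

Take such an orbit $O\in\OO_l$ and a point $w\in O$, and let
$B=\pi^{-1}(O)\subset\gm_0$. Starting from any Borel section of $\tP$ and using
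a Borel section of the orbit map, we obtain a Borel section of $\tP|_B$ along
which the curvature is constantly equal to $w$. In this trivialization, $\gm|_B$
acts through a Borel homomorphism into the stabilizer of $w$, because the
curvature is $\gm$-invariant. In the induced trivialization of $P|_B$, it
therefore acts through a Borel homomorphism $c:\gm|_B\to H_w$, and $s$ becomes a
Borel map $B\to X$ which is tempered for $c$. By hypothesis $y_O$ vanishes on
$H_w$. Proposition \ref{prop:levi} now gives
\[ \int\bar y_O(s_0,\dots,s_r)\,d\nu_O=0 . \]
Integrating over $O\in\OO_l$, we find that (\ref{eq:piece}) is zero.
\end{proof}

\section{Vector bundles}\label{sec:vector}

In this section $G=GL_m(\rr)$.

\subsection{The relations}

The size of the spaces $D_a$ is given by the following result of Feigin and
Stoyanovsky \cite{FS}; see also \cite[Section 4.1]{FJMM}, where a basis of Jack
polynomials is found.

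\begin{prop}\label{prop:FS}
For $2\le a\le m$, the dimension of $D_a$ is the number of partitions
$\lambda_1\ge\dots\ge\lambda_m\ge0$ of $k$ such that
$\lambda_j-\lambda_{j+a-1}\ge2$ for $1\le j\le m-a+1$. In particular,
$D_a\neq0$ implies $2(m-a+1)\le k$.
\end{prop}

Next we describe the curvature tensors whose stabilizer is large enough to carry
the form $\tau_i$.

\begin{lem}\label{lem:stabilizer}
Let $i\ge3$ be odd and $m,q\le2i-2$. If $i=3$, assume moreover that $m=3$. Let
$\Hh\subset\gl_m\oplus\gl_q$ be a Lie algebra which annihilates $w\in\CC$, and
assume that the pull-back of $\tau_i\in\wedge\gl_m^*$ to $\Hh$ is non-zero. Then
$\Hh_\cc$ contains a simple subalgebra $\Ss$ which acts non-trivially on $\cc^m$
and has the following properties.
\begin{enumerate}
\item If $\Ss$ acts trivially on $\cc^q$, then $f(w)=0$ for all $f\in D_i$.
\item If $\Ss$ acts non-trivially on $\cc^q$, then $f(w)=0$ for all $f\in A_k$.
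\end{enumerate}
\end{lem}

\begin{proof}
The form $\tau_i$ is unchanged if we replace the $\Hh_\cc$-module $\cc^m$ by the
sum of its composition factors. On this sum, $\Hh_\cc$ acts through a reductive
quotient. Modulo products, an invariant polynomial of degree $i\ge2$ on a
reductive Lie algebra is the sum of its restrictions to the simple factors. By
fact (c) of Section \ref{subsec:gl}, one of these factors has a generating
invariant of degree $i$. By Levi's theorem it lifts to a simple subalgebra
$\Ss\subset\Hh_\cc$, which acts non-trivially on $\cc^m$.

The simple Lie algebras with a generating invariant of odd degree $i$ are
$\mathfrak{sl}_n$ with $n\ge i$, $\mathfrak{so}_{2i}$ with $i\ge5$, and
$\mathfrak e_6$ with $i\in\{5,9\}$. The smallest non-trivial representations of
the last two have dimensions $2i$ and $27$, which exceed $2i-2$. So
$\Ss=\mathfrak{sl}_n$ with $n\ge i$. Apart from the standard representation and
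its dual, the non-trivial irreducible representations of $\mathfrak{sl}_n$ have
dimension at least $\max(6,n(n-1)/2)>2i-2$. Also $2n>2i-2$. Consequently
\[ \cc^m=V\oplus E',\qquad \Ss=\mathfrak{sl}(V), \]
where $\dim V=n$ and $\Ss$ acts trivially on $E'$. For the same reasons, $\cc^q$
is either trivial or the sum of a trivial module and one copy of $V$ or $V^*$.

1) If $\cc^q$ is trivial, the $2$-form $w$ takes its values in the centralizer
$\cc\cdot\mathrm{id}_V\oplus\End(E')$ of $\Ss$. Every matrix in this subspace
has an eigenvalue of multiplicity at least $n\ge i$. Hence any $f\in D_i$
vanishes on the subspace, and so does its polarization. Thus $f(w)=0$.

2) Otherwise, let $t\in\cc^*$ act by $t$ on each copy of $V$, by $t^{-1}$ on
$V^*$, and trivially on the trivial summands. The weights of this action on
$\CC_\cc=\wedge^2(\cc^q)^*\otimes\End(\cc^m)$ have absolute value at most $3$,
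and at most $2$ if $E'=0$. Since either $n\ge i\ge5$, or $n=m=3$, they have
absolute value less than $n$. The $n$-th roots of unity act as elements of
$SL(V)$, so they fix $w$. Therefore $w$ has weight zero, and so has
$f(w)\in\wedge^q(\cc^q)^*$. But this line has weight $\pm n$, and thus $f(w)=0$.
\end{proof}

\begin{prop}\label{prop:relations}
Assume that $m\ge3q/4$. If $f\in D_{\max I}$, then $h_If$ and $h_1h_If$ belong
to $\RR$.
\end{prop}

\begin{proof}
Let $i=\max I$. We may assume that $f\ne0$, so that $i\ge3$. By Proposition
\ref{prop:FS} we have $2(m-i+1)\le k$. Together with $2m\ge3k$, this gives
$i\ge k+1$. Hence $q\le2i-2$ and $m\le i-1+k/2\le\frac32(i-1)$. In particular
$m=3$ if $i=3$, and the numerical hypotheses of Lemma \ref{lem:stabilizer} hold.

Let $w\in\CC$ satisfy $f(w)\ne0$. By the lemma, $\tau_i$ is zero on the Lie
algebra of $H_w$. Consider a submanifold $L\cdot o$ as in Definition
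\ref{def:vanish}. At $o$, the form $v_i$ is the restriction of $\tau_i$ to
$\Pp$, and the tangent space of $L\cdot o$ is $\Ll\cap\Pp$. So $v_i$ vanishes on
$H_w$, and so do its multiples $v_I$ and $v_1v_I$. Theorem \ref{th:criterion}
therefore applies to $v_I\otimes f$ and to $v_1v_I\otimes f$.
\end{proof}

\begin{numex}\label{ex:four}
Let $q=4$ and let $m\ge3$ be odd. The polynomial
\[ m\tr(Y^2)-(\tr Y)^2=(m-1)c_1^2-2mc_2 \]
lies in $D_m$. In $WO_{m,2}$, the element $h_m$ is a cocycle and
$c_1^2=d(h_1c_1)$. Hence $h_mc_2\in\RR$. This class is non-zero, since
$WO_{m,2}=\wedge(h_3,\dots,h_m)\otimes WO_{2,2}$ and $c_2$ is not exact in
$WO_{2,2}$. Up to normalization, $\chi_\theta(c_2)$ is the first Pontryagin
class.
\end{numex}

\subsection{A family of examples}

We now show that there are no other relations in $\VV$. The examples combine
flat bundles over locally symmetric spaces, as in \cite{KT2}, with an abelian
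connection over a torus.

Fix an odd integer $a\le m$, and a real diagonal $m\times m$ matrix $Y$ whose
first $a$ entries are equal. Embed $SL_a(\rr)$ in $GL_m(\rr)$ as the upper left
block, so that it commutes with $Y$. Put $X_a=SL_a(\rr)/SO(a)$, and choose a
torsion-free cocompact lattice $\Lambda\subset SL_a(\rr)$ \cite{Borel}. Let
$\mathcal H$ be the integral Heisenberg group, acting on
$\rr^k\times\rr^k\times\rr$ by
\[
 (x,x',u)\mapsto(x+n,\ x'+n',\ u+l-n\cdot x'),\qquad n,n'\in\zz^k,\ l\in\zz .
\]
It preserves the contact form $\zeta=du+x\cdot dx'$.

The group $\Pi=\mathcal H\times\Lambda$ acts on $\rr^q=\rr^k\times\rr^k$ through
the translations $(n,n')$. Let $\gm=\Pi\ltimes\rr^q$ be the transformation
groupoid. It acts on $P=\rr^q\times GL_m(\rr)$ by
\[
 (x,x',g)\mapsto\big(x+n,\ x'+n',\ e^{(l-n\cdot x')Y}\lambda g\big),
 \qquad\lambda\in\Lambda .
\]
This transformation adds $-g^{-1}Yg\;n\cdot dx'$ to $g^{-1}dg$ and leaves
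$g^{-1}Yg$ unchanged. Hence
\[ \theta=g^{-1}dg+g^{-1}Yg\;x\cdot dx' \]
is a connection. Its curvature is $g^{-1}Yg\,d\zeta$.

\begin{prop}\label{prop:examples}
The space $B\gm$ is homotopy equivalent to the closed manifold
$(\mathcal H\backslash\rr^{q+1})\times(\Lambda\backslash X_a)$, and for
$f\in A_k$ we have
\[
 \chi_\theta(v_1v_I\otimes f)
 =\tr(Y)\,f(Y)\;[\zeta\wedge(d\zeta)^k]\times[v_I|_{X_a}].
\]
\end{prop}

\begin{proof}
The group $\Pi$ acts freely and properly on the contractible manifold
$\rr^{q+1}\times X_a$, and the map
\[
 \rr^{q+1}\times X_a\to P/K,\qquad
 (x,x',u,b\,SO(a))\mapsto(x,x',e^{uY}b\,K)
\]
is $\Pi$-equivariant. As $P/K$ and $\rr^q$ are contractible too, the first
assertion follows, and $\chi_\theta$ is computed by pulling back the forms
$c_\theta(\cdot)$ under this map.

Along $g=e^{uY}b$ we have $\theta=Y\zeta+b^{-1}db$. Its symmetric part is
$Y\zeta+\eta$, where $\eta$ is the symmetric part of $b^{-1}db$. Since $Y$ is
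scalar on the upper left block, $(Y\zeta+\eta)^2=\eta^2$. Moreover $\eta$ and
its positive even powers have trace zero. Therefore $v_1$ pulls back to
$\tr(Y)\zeta$, while $v_i$ pulls back to $\tr(\eta^{2i-1})=v_i|_{X_a}$ for
$i\ge3$. Finally $f(\Omega)=f(Y)(d\zeta)^k$.
\end{proof}

We are now ready to prove Theorem A.

\begin{proof}
1) In view of Proposition \ref{prop:relations}, it remains to show that
$\sum_Ih_1h_If_I\in\RR$ implies $f_I\in D_{\max I}$ for each $I$. Fix $I$, and
use the examples above with $a=\max I$. The form $\zeta\wedge(d\zeta)^k$ is a
volume form. Invariant forms on $X_a$ are harmonic on $\Lambda\backslash X_a$.
So, by fact (b) of Section \ref{subsec:gl}, the classes $[v_{I'}|_{X_a}]$ with
$\max I'\le a$ are linearly independent and the others are zero. Proposition
\ref{prop:examples} then gives $\tr(Y)f_I(Y)=0$ for every diagonal $Y$ whose
first $a$ entries are equal. Those with $\tr Y\neq0$ are dense among such
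matrices. Hence $f_I\in D_a$.

2) The linear forms $\langle\chi_\theta(\cdot),z\rangle$ with $z$ integral form
a subgroup of the dual of $\VV/(\RR\cap\VV)$, since we may take disjoint unions
of groupoids. By the proof of 1), those coming from our examples span this dual
space. Replacing $Y$ by $tY$, $t>0$, does not change $\gm$ and multiplies such a
linear form by $t^{k+1}$. Thus the subgroup contains a spanning family of lines,
and it is the whole space.
\end{proof}

\subsection{Counting the classes}

We turn to Theorem B. Let $M=\lceil m/2\rceil$ be the number of generators
$h_i$, and $p(k)$ the number of partitions of $k$. Since $m\ge k$, we have
$\dim A_k=p(k)$ and $\dim\VV=2^{M-1}p(k)$.

\begin{lem}\label{lem:count}
If $m\ge k\ge3$, then
$\dim\big(H^*(WO_{m,k})/\VV\big)\le2^{M-1}\big(p(k)-p(k-3)\big)$.
\end{lem}

\begin{proof}
Let $\mathcal J\subset WO_{m,k}$ be the differential ideal generated by $h_1$
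and $c_1$. It contains $\VV$ as a subcomplex. The quotient $\mathcal J/\VV$ is
acyclic: it is the cone of multiplication by $c_1$, from the terms of weight at
most $k-1$ not involving $h_1$ onto their multiples by $c_1$. Hence
$H^*(WO_{m,k})/\VV$ embeds in the cohomology of
\[
 WO_{m,k}/\mathcal J=\wedge(h_3)\otimes C,\qquad
 C=\wedge(h_5,h_7,\dots)\otimes\rr[c_2,\dots,c_m]/(\text{weight}>k).
\]
This complex is the cone of multiplication by $c_3$ on $C$. The dimension of its
cohomology is at most the sum of the dimensions of the kernel and the cokernel
of this map, which are equal. The kernel consists of the terms of weight $k-2$,
$k-1$ and $k$. There are $p(j)-p(j-1)$ monomials of weight $j$ in
$c_2,\dots,c_m$, so the kernel has dimension $2^{M-2}(p(k)-p(k-3))$.
\end{proof}

Theorem B now follows.

\begin{proof}
By the Hardy-Ramanujan formula, $p(k-3)/p(k)\to1$, and $p(k)$ grows faster than
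any power of $k$. By Lemma \ref{lem:count}, it is therefore enough to show that
the codimension of $\RR\cap\VV$ in $\VV$ is $o(\dim\VV)$.

Fix an integer $r\geq1$, and let $k>2r$. The proportion of sets $I$ with
$\max I\le m-2r$ is $2^{-r}$. For any other $I$, setting $\max I$ variables
equal embeds $A_k/D_{\max I}$ in the space of polynomials of degree $k$ in at
most $2r$ variables. So Theorem A gives
\[
 \frac{\dim\VV/(\RR\cap\VV)}{\dim\VV}\le2^{-r}+\frac{(k+1)^{2r}}{p(k)} .
\]
The bound does not depend on $m$. We conclude by letting first $k$, and then
$r$, tend to infinity.
\end{proof}

\section{Normal bundles and simple structure groups}\label{sec:other}

This section contains the proof of Theorem D.

\subsection{Connections on the frame bundle}

Let $P=F$ and $G=\tG=GL_q(\rr)$. Let $f\in A_k$, and let $w\in\CC$ satisfy
$f(w)\ne0$. The group $H_w$ preserves the volume element $f(w)$, so it lies in
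$SL_q(\rr)$. Hence $v_1$ vanishes on $H_w$, and Theorem \ref{th:criterion} gives
$\chi_\theta(h_1h_If)=0$ for all $I$.

Assume now that $q\ge6$ and $i=\max I>k$. Then $i\ge5$ and $m=q\le2i-2$. If
$\tau_i$ were non-zero on the Lie algebra of $H_w$, we could apply Lemma
\ref{lem:stabilizer} to this Lie algebra, embedded diagonally. The modules
$\cc^m$ and $\cc^q$ coincide, so we would be in its second case, which
contradicts $f(w)\neq0$. Thus $v_i$ vanishes on $H_w$, and
$\chi_\theta(h_If)=0$. This proves Theorem D(1).

\subsection{The volume class}

Let $G$ be connected, simple and non-compact. Let $d=\dim X$ and let $v$ be the
volume form of $X$. The algebra $W(\Gg,K)_k$ is zero above degree $d+q$, and all
its elements of degree $d+q-1$ or $d+q$ lie in $\wedge\Gg^*\otimes S^k(\Gg^*)$.
Since relative Lie algebra cohomology vanishes on non-trivial irreducible
finite-dimensional modules,
\[
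 H^{d+q}\big(W(\Gg,K)_k\big)=H^d\big(\Gg,K;S^k(\Gg^*)\big)
 =v\otimes S^k(\Gg^*)^G .
\]
If $v$ does not vanish on an algebraic subgroup $H$, then some $L\cdot o$ is all
of $X$. Hence $\Ll$ contains $\Pp$, which generates $\Gg$, and $H=G$. By Theorem
\ref{th:criterion}, we obtain the following

\begin{prop}\label{prop:volume}
Let $f\in S^k(\Gg^*)^G$. If $f(w)=0$ for every value $w$ of the curvature such
that $H_w=G$, then $\chi_\theta(v\otimes f)=0$.
\end{prop}

Assume that $\Gg$ has no non-trivial real representation of dimension at most
$q$, and that $H_w=G$. By Levi's theorem, the annihilator of $w$ in
$\Gg\oplus\gl_q$ contains a subalgebra which projects isomorphically onto $\Gg$.
This subalgebra acts trivially on $\rr^q$. So $w$ takes its values in the center
of $\Gg$, and $w=0$. This proves Theorem D(2).

\begin{numex}
Let $G=SU(2,1)$, whose smallest non-trivial real representation has dimension
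$6$, and let $q=4$. The topological characteristic map
$H^*(BG;\rr)\to H^*(B\gm;\rr)$ factors through $\chi_\theta$ \cite{KT2}, so it
vanishes in degree $8$. On the other hand, $H^*(BG;\rr)$ is a free module over
the Chern-Weil ring $\rr[c_2,c_3]$, with generators of degrees $0$, $2$ and $4$.
Its quotient by the Chern-Weil classes of degree greater than $4$ is thus
one-dimensional in degree $8$.
\end{numex}

Finally, let $G=\tG=SO_0(q-1,1)$, and let $\theta$ be the Levi-Civita connection
of an invariant Lorentzian metric. If $H_w=G$, then $w$ is an invariant tensor
satisfying the first Bianchi identity, so it is a tensor of constant sectional
curvature. Thus $w^i_j$ is a constant multiple of $e^i\wedge e_j$, where $(e^i)$
is an orthonormal coframe and indices are lowered with the metric. As
$\sum_je_j\wedge e^j=0$, the square of the matrix $w$ is zero, and every
Pontryagin polynomial of positive degree vanishes at $w$. Theorem D(3) now
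follows from Proposition \ref{prop:volume}.

\end{document}
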